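\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Sasaki-Einstein Manifolds with Prescribed Betti Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each dimension $2n+1\geq 7$, simply connected Sasaki-Einstein manifolds are constructed whose Betti numbers $b_2,\ldots,b_n$ are given in advance. The only conditions are that $b_k$ be even for odd $k$, which is necessary, and that $b_k\geq 5n$ for even $k$. Thus almost every sequence allowed by the classical restrictions occurs, and there is no further universal polynomial relation, congruence, or homogeneous linear inequality. The examples are circle bundles over K\"ahler-Einstein orbifolds which compactify affine conic bundles $uv=F(x)$. Their metrics come from a general existence theorem for such compactifications, proved by reducing K-stability at small cone angles to the position of a convex body.
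\end{abstract}

\maketitle

\section{Introduction}

We construct Sasaki-Einstein manifolds with all Betti numbers prescribed at once. If $M$ is a compact Sasaki-Einstein manifold of dimension $2n+1$, then $\pi_1(M)$ is finite, so $b_2,\ldots,b_n$ determine the other Betti numbers. Hodge theory shows that $b_k$ is even for odd $k\leq n$. Call a sequence $(b_2,\ldots,b_n)$ of non-negative integers \emph{admissible} if it has this parity property. C. Boyer and K. Galicki~\cite[\S 4.1]{BG1} recorded these two facts as the only general topological restrictions then known. This leaves the problem of which admissible sequences occur, the Sasaki-Einstein form of the construction problem of K\"ahler geometry~\cite{Si}. We prove the following.

\begin{thm}\label{thm:main}
Let $n\geq 3$, and let $(b_2,\ldots,b_n)$ be admissible with $b_k\geq 5n$ for every even $k$. Then there are infinitely many pairwise non-isomorphic compact, simply connected, quasi-regular Sasaki-Einstein manifolds $M$ of dimension $2n+1$ with
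\[ b_k(M)=b_k,\qquad 2\leq k\leq n. \]
For $n=3$ it suffices that $b_2\geq 3$, and for $n=4$ that $b_2,b_4\geq 12$.
\end{thm}

The middle degree is included, and nothing beyond parity is asked in odd degrees. The sequences in the theorem form a translate of the semigroup of all admissible sequences, which gives the next statement at once.

\begin{cor}
Fix $n\geq 3$, and let $\mathcal{E}$ be the set of sequences $(b_2(M),\ldots,b_n(M))$ of compact simply connected Sasaki-Einstein $(2n+1)$-manifolds.
\begin{enumerate}
\item $\mathcal{E}$ has density one among the admissible sequences.
\item No non-zero polynomial vanishes on $\mathcal{E}$, and for every $m\geq 1$ each admissible sequence is congruent modulo $m$ to an element of $\mathcal{E}$.
\item A linear form $\sum\lambda_kb_k$ is bounded below on $\mathcal{E}$ if and only if all $\lambda_k\geq 0$.
\item No $b_k$ is bounded above on $\mathcal{E}$ by a function of the remaining entries.
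\end{enumerate}
\end{cor}

Earlier constructions mainly control the second or the middle Betti number. Arbitrary $b_2$ was obtained in dimension 7 by Boyer, Galicki, Mann and Rees~\cite{BGMR}, and unbounded $b_2$ in dimension 5 by J. Koll\'ar~\cite{K3}. C. van Coevering~\cite{vC} gave toric examples with unbounded $b_2$ in all odd dimensions at least 5, and the toric existence problem is solved in~\cite{FOW}. But a toric example has $b_k=0$ for odd $k\leq n$, and its Betti numbers are bounded in terms of $b_2$ and $n$. Links of hypersurface singularities, as in~\cite{CS,LST}, have $b_k=0$ for $0<k<n$; see also~\cite{JKPW} for connected sums of $S^3\times S^4$. Joins~\cite{BG2} have cohomology in intermediate degrees, but it is tied to that of the factors by the K\"unneth formula.

The closest statement to Theorem~\ref{thm:main} is due to S. Schreieder~\cite{Sch}, and concerns projective manifolds with no condition on the metric. He prescribes the Betti numbers outside the middle degree, provided that the primitive Betti numbers of even degree are large enough. Like him, we blow up disjoint centers. The difficulty is to end with a K\"ahler-Einstein Fano orbifold carrying a smooth circle bundle.

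We do this by working with compactifications $X$ of $uv=F(x_1,\ldots,x_{n-1})$ having an anticanonical normal crossing boundary $D$, which we call conic pairs. Strata of $D$ may be blown up at will. Theorem~\ref{thm:exist} shows that every conic pair carries K\"ahler-Einstein orbifold structures branched along $D$. We use an involution to make the Futaki invariant vanish, as is done for toric orbifolds in~\cite{vC}. The other directions are handled by a barycenter condition in the spirit of~\cite{WZ,IS}, and the orbifold weights are chosen to satisfy it, as E. Legendre~\cite{Le} does for toric varieties. For K-stability at small cone angles in general see~\cite{CR,Od}.

Section~\ref{sec:Sasak} collects the results we quote. Conic pairs and their convex geometry are the subject of section~\ref{sec:conic}, and the existence theorem is proved in section~\ref{sec:Einst}. Section~\ref{sec:quad} prepares the quadric bundles used in section~\ref{sec:ex} to prove Theorem~\ref{thm:main}.

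We do not decide which sequences with a small entry of even degree occur, and the bound $5n$ is not optimized. That range may well be different. For instance, a K\"ahler fourfold with $b_2=1$ has $b_3$ bounded in terms of $b_4$~\cite{Sch}.

\section{Sasakian manifolds and K-stability}\label{sec:Sasak}

\subsection{Circle bundles}

A Riemannian manifold is \emph{Sasaki-Einstein} if its metric cone is K\"ahler and Ricci flat. It is \emph{quasi-regular} if the Reeb field generates a circle action. Our general reference is~\cite{BG3}.

Let $X$ be a smooth projective $n$-fold, and let $D=\sum D_i$ be a reduced simple normal crossing divisor with $K_X+D\sim 0$. Choose integers $m_i\geq 2$ such that $m_i$ and $m_j$ are coprime whenever distinct components $D_i,D_j$ meet. Put
\begin{equation}\label{eq:L}
L=\sum\frac{1}{m_i}D_i,\qquad \Delta=D-L,
\end{equation}
and suppose that $L\sim_\Q-(K_X+\Delta)$ is ample. Then $(X,\Delta)$ is a Fano orbifold. Its local groups are cyclic and act faithfully on the fibers of the orbifold line bundle defined by $L$. So the cone $\Spec\bigoplus_{k\geq 0}H^0(X,\lfloor kL\rfloor)$ is smooth away from its vertex, and its link is a smooth Seifert circle bundle over $(X,\Delta)$, see~\cite{K2}. We use the theorem of T. Collins and G. Sz\'ekelyhidi~\cite{CS} in the form given in~\cite[\S 2.3]{LST}.

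\begin{thm}\label{thm:CS}
If $(X,\Delta)$ is K-polystable, then the link has a Sasaki-Einstein structure whose Reeb field generates the circle action.
\end{thm}

Write $P_Y(t)$ for the Poincar\'e polynomial of $Y$, and $[m]=1+t^2+\cdots+t^{2m}$. Define
\[ \bb_X=(1-t^2)P_X(t)\ \in\ \Z[t]/(t^{n+1}). \]
Let $M$ be a Seifert circle bundle over $X$ whose rational Euler class is a non-zero multiple of an ample class. The Gysin sequence and the hard Lefschetz theorem give
\begin{equation}\label{eq:Gysin}
\sum_{k=0}^n b_k(M)t^k=\bb_X.
\end{equation}
If $X'$ is the blow-up of $X$ along a submanifold $Y$ of dimension $m\leq n-2$, then $P_{X'}=P_X+t^2[n-m-2]P_Y$. Hence
\begin{equation}\label{eq:blow}
\bb_{X'}=\bb_X+t^2\bigl(1-t^{2(n-m-1)}\bigr)P_Y.
\end{equation}
Since $2n-m>n$, the middle Betti number $b_m(Y)$ enters only the coefficient of $t^{m+2}$.

\subsection{The valuative criterion}

Let $\nu=c\ord_E$ be a divisorial valuation, where $E$ is a prime divisor over $X$ and $c\in\Q_{>0}$. For an ample $\R$-divisor $L$ set
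\[ S_L(\nu)=\frac{c}{L^n}\int_0^\infty\vol(L-tE)\,dt. \]
This is a positive continuous function of the numerical class of $L$, homogeneous of degree one. For a finite dimensional subspace $V\subset\C(X)$, let $m_\nu(V)$ be the maximum of $\sum\nu(f_j)$ over all bases $(f_j)$ of $V$.

Suppose $L$ is a $\Q$-divisor. For sufficiently divisible $k$, regard $V_k=H^0(X,kL)$ as a space of rational functions and put $h_k=\dim V_k$. Then by~\cite[\S 3]{BJ}
\begin{equation}\label{eq:S}
S_L(\nu)=\nu(L)+\lim_{k\to\infty}\frac{m_\nu(V_k)}{kh_k}.
\end{equation}
Moreover, if $\nu(L')\leq\tau$ for every effective $L'\sim_\Q L$, then
\begin{equation}\label{eq:Fuj}
S_L(\nu)\leq\frac{n}{n+1}\,\tau,
\end{equation}
see~\cite[Proposition 2.1]{F1} and~\cite[\S 3]{BJ}. Denote the log discrepancy by $A_{X,\Delta}$.

\begin{thm}[{\cite[Proposition 3.10, Theorem 3.11]{F2}}]\label{thm:val}
Let $(X,\Delta)$ be klt with $L=-(K_X+\Delta)$ ample. Suppose that $A_{X,\Delta}(\nu)\geq S_L(\nu)$ for all $\nu=\ord_E$, with equality only if $\nu$ is the valuation associated to a one-parameter subgroup of $\operatorname{Aut}(X,\Delta)$. Then $(X,\Delta)$ is K-polystable.
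\end{thm}

\section{Conic pairs}\label{sec:conic}

\subsection{Definitions}

Let $T=(\C^*)^n$, with coordinates $x_1,\ldots,x_{n-1}$ and $x_n=u$, and let
\[ \Omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}. \]
Each $w\in\Q^n$ defines a \emph{monomial valuation}
\[ \nu_w\Bigl(\sum c_\alpha x^\alpha\Bigr)=\min\{\langle w,\alpha\rangle: c_\alpha\neq 0\}, \]
which is divisorial for $w\neq 0$. The terms attaining the minimum make up the \emph{initial form}. The standard basis of $\Q^n$ is $e_1,\ldots,e_n$.

Let $F$ be a Laurent polynomial in $x_1,\ldots,x_{n-1}$ whose Newton polytope has dimension $n-1$. The variety
\[ U_F=\{(x,u,v)\in(\C^*)^{n-1}\times\C^2: uv=F(x)\} \]
contains $T$ as the open set $u\neq 0$. It carries the $\C^*$-action $(x,u,v)\mapsto(x,\lambda u,\lambda^{-1}v)$ and the involution $\iota$ exchanging $u$ and $v$. Both preserve $\Omega$ up to sign.

\begin{defn}\label{defn:conic}
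A \emph{conic pair} is a smooth projective $n$-fold $X$ with a reduced simple normal crossing divisor $D=\sum D_i$ and an open embedding $U_F\subset U:=X\setminus D$, such that:
\begin{enumerate}
\item $\Div\Omega=-D$.
\item The $\C^*$-action and $\iota$ extend to $X$.
\item Each $D_i$ is equal to, or disjoint from, $\iota(D_i)$.
\item Some ample divisor, not necessarily effective, is supported on $D$.
\item The functions $x_2,\ldots,x_{n-1}$ are units on $U$. Either $x_1$ is also a unit, or there are nef $\iota$-invariant divisors $N_+,N_-$ supported on $D$ with
\[ \nu_{\pm e_1}(N_\pm)>0,\qquad \nu_{\mp e_1}(N_\pm)=0. \]
\end{enumerate}
\end{defn}

A \emph{stratum} is a connected component of an intersection of components of $D$.

\begin{lem}\label{lem:blow}
Blow up a conic pair along an $\iota$-invariant disjoint union of strata of codimension at least two, and take the reduced preimage of $D$ as boundary. The result is a conic pair. If $(X,D)$ has a point stratum not fixed by $\iota$, then so has the blow-up, and for each $j\geq 0$ there is a conic pair $X'$ with $\bb_{X'}=\bb_X+2jt^2$.
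\end{lem}
\begin{proof}
Blowing up strata is log crepant, which gives (i). The center is invariant under $\C^*$ and $\iota$, which gives (ii). The exceptional divisors are disjoint, so (iii) persists. They lie in the boundary, so (iv) persists. The set $U$ is unchanged and $N_\pm$ can be pulled back, which gives (v). Over a point stratum $o\neq\iota(o)$ there lies a point stratum of the blow-up, and it is not fixed. Blowing up $\{o,\iota(o)\}$ adds $2t^2$ by (\ref{eq:blow}), and this can be repeated.
\end{proof}

\subsection{Comparison with monomial valuations}

For $\nu=\ord_E$ put $A(\nu)=1+\ord_E\Omega$. This is the log discrepancy with respect to $(X,D)$, and also with respect to any toric variety of $T$ with its full boundary. In particular $A(\nu)\geq 0$. We need the following inequality of Izumi type.

\begin{lem}\label{lem:Izumi}
Let $\nu=\ord_E$ and $w=(\nu(x_1),\ldots,\nu(x_n))$. If $f\neq 0$ is a Laurent polynomial with exponents in $[-R,R]^n$, where $R\in\Q_{>0}$, then
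\[ \nu_w(f)\leq\nu(f)\leq\nu_w(f)+2nR\,A(\nu). \]
In particular $A(\nu)=0$ implies $\nu=\nu_w$.
\end{lem}
\begin{proof}
The first inequality holds for any valuation. A non-zero Laurent polynomial with exponents in the cube is a monomial times a polynomial of degree at most $2nR$. So it has multiplicity at most $2nR$ at each point of $T$. Recall that an effective $\Q$-divisor on a smooth variety with all multiplicities at most one is log canonical~\cite[\S 8]{K1}. If $w=0$, then $\nu$ has a center on $T$, and the second inequality follows because $(T,\frac{1}{2nR}\Div f)$ is log canonical.

If $w\neq 0$, choose monomial coordinates $z_1,\ldots,z_n$ on $T$ with $\nu(z_1)>0$ and $\nu(z_i)=0$ for $i>1$. Then $\nu$ has a center on $T'=\C\times(\C^*)^{n-1}$, contained in $E'=\{z_1=0\}$. Write $f=z_1^af'$, with $f'$ regular on $T'$ and $f'|_{E'}\neq 0$. The initial form of $f$ is $z_1^a\cdot f'|_{E'}$, so $f'|_{E'}$ has multiplicity at most $2nR$ everywhere. By inversion of adjunction~\cite[\S 7]{K1}, the pair $(T',E'+\frac{1}{2nR}\Div f')$ is log canonical near $E'$. Thus $\nu(f')\leq 2nR\,A(\nu)$, while $\nu(f)=\nu_w(f)+\nu(f')$.
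\end{proof}

\subsection{The barycentric body}

Fix a conic pair. Let $\mathcal{C}$ be the set of ample $\iota$-invariant $\R$-divisors supported on $D$. It is a non-empty open cone in the space of invariant $\R$-divisors supported on $D$. We write $\mathcal{C}_\Q$ for its rational points. For $L\in\mathcal{C}$ and $0\neq w\in\Q^n$ define
\[ \phi_L(w)=\nu_w(L)-S_L(\nu_w),\qquad R(L)=\max_{i,\pm}|\nu_{\pm e_i}(L)|, \]
and put $\phi_L(0)=0$. Both are continuous and homogeneous of degree one in $L$.

Let $L\in\mathcal{C}_\Q$. Since $T\subset U$, the elements $f$ of $V_k=H^0(X,kL)$ are Laurent polynomials. Their exponents lie in $[-kR(L),kR(L)]^n$, because $\nu_{\pm e_i}(f)+k\nu_{\pm e_i}(L)\geq 0$. The $\C^*$-action splits $V_k=\bigoplus_j V_{k,j}$ according to the degree in $u$, and $\iota$ exchanges $V_{k,j}$ with $V_{k,-j}$. Put
\[ \mu(L)=\sup\{j/k: V_{k,j}\neq 0\}. \]
This is positive, since $L$ is ample and the action is non-trivial. If $L'$ and $L-L'$ both lie in $\mathcal{C}_\Q$, then
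\begin{equation}\label{eq:mu}
\mu(L)\geq\mu(L'),
\end{equation}
as one sees on multiplying by sections of multiples of $L-L'$ of non-negative degree in $u$.

Let $\wid(w)=-\nu_w(F)-\nu_{-w}(F)$ be the width of the Newton polytope of $F$ in the direction $w$. It extends continuously to $\R^n$, and vanishes only on $\R e_n$.

\begin{prop}\label{prop:body}
For $L\in\mathcal{C}_\Q$ there is a compact convex set $\cB_L\subset\R^{n-1}\times\{0\}$, contained in $[-R(L),R(L)]^n$, such that $\phi_L(w)=\max_{\alpha\in\cB_L}\langle w,\alpha\rangle$. Furthermore
\begin{equation}\label{eq:width}
\phi_L(w)+\phi_L(-w)\geq 2^{-n-2}\mu(L)\wid(w).
\end{equation}
In particular $\cB_L$ has non-empty interior in $\R^{n-1}$.
\end{prop}
\begin{proof}
Write $m_w$ for $m_{\nu_w}$. For $V\subset\C[T]$ of dimension $h$, let $\mathcal{A}(V)$ be the set of sums $\alpha_1+\cdots+\alpha_h$ such that $x^{\alpha_1}\wedge\cdots\wedge x^{\alpha_h}$ occurs in a generator of $\Lambda^hV$. Then
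\begin{equation}\label{eq:Pluck}
m_w(V)=\min_{\alpha\in\mathcal{A}(V)}\langle w,\alpha\rangle.
\end{equation}
Indeed, expanding $f_1\wedge\cdots\wedge f_h$ shows that $\sum\nu_w(f_j)$ is at most the right side for every basis. A basis adapted to the filtration by $\nu_w$ has linearly independent initial forms, and gives equality.

Thus $-m_w(V_k)/(kh_k)$ is the support function of a finite subset of $[-R(L),R(L)]^n$. The last coordinate of every element of $\mathcal{A}(V_k)$ is $\sum_jj\dim V_{k,j}=0$. These support functions are uniformly Lipschitz, and converge to $\phi_L$ on $\Q^n$ by (\ref{eq:S}). This proves the first statement.

By (\ref{eq:Pluck}) we have $m_w(V)+m_{-w}(V)\leq 0$ for every $V$. Also $m_w(V_k)=\sum_jm_w(V_{k,j})$, because the summands involve disjoint sets of monomials. For $j>0$ write $V_{k,j}=u^jV'$, where $V'$ consists of Laurent polynomials in $x_1,\ldots,x_{n-1}$. Applying $\iota$ gives $V_{k,-j}=(F/u)^jV'$. Therefore
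\[ -m_w(V_k)-m_{-w}(V_k)\geq\wid(w)\sum_{j>0}j\dim V_{k,j}. \]
Choose $0\neq f\in V_{k_0,j_0}$ with $j_0>0$, and let $k=2lk_0$. The subspace $f^l\cdot\bigoplus_{j\geq 0}V_{lk_0,j}$ of $V_k$ has dimension at least $h_{lk_0}/2$, and lies in degrees at least $lj_0$. So
\[ \frac{1}{kh_k}\sum_{j>0}j\dim V_{k,j}\geq\frac{j_0}{4k_0}\,\frac{h_{lk_0}}{h_{2lk_0}}\longrightarrow 2^{-n-2}\frac{j_0}{k_0}\qquad(l\to\infty). \]
This proves (\ref{eq:width}), which extends to real $w$ by continuity. Hence $\cB_L$ has positive width in every direction of $\R^{n-1}$.
\end{proof}

For a toric pair the same construction gives a single point, the negative of the barycenter of the moment polytope. Here it gives a body, so the following condition is open.

\begin{defn}
A divisor $L\in\mathcal{C}_\Q$ is \emph{balanced} if the origin lies in the interior of $\cB_L\subset\R^{n-1}$.
\end{defn}

For such an $L$ the support function $\phi_L$ is non-negative on $\R^n$, and vanishes exactly on $\R e_n$.

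\begin{prop}\label{prop:bal}
The balanced divisors form a non-empty open cone in $\mathcal{C}_\Q$. All coefficients of a balanced divisor $\sum a_iD_i$ are positive.
\end{prop}
\begin{proof}
Suppose $\alpha\in\Q^{n-1}$ has $\alpha_i\neq 0$ only for units $x_i$ of $U$. Then $\Div x^\alpha=\sum\alpha_i\Div x_i$ is $\iota$-invariant and supported on $D$. Since $S_L$ depends only on the class of $L$,
\[ \cB_{L-\Div x^\alpha}=\cB_L-\alpha. \]
If $x_1$ is a unit, we obtain a balanced divisor by taking any $L\in\mathcal{C}_\Q$ and a rational interior point $\alpha$ of $\cB_L$. Otherwise it is enough to find $L\in\mathcal{C}_\Q$ with $\phi_L(e_1)>0$ and $\phi_L(-e_1)>0$. For then $\cB_L$ has points strictly on both sides of the hyperplane $\alpha_1=0$, and so has a rational interior point on it.

Fix $L_0\in\mathcal{C}_\Q$. Put $L_s=L_0+sN_+$ for $s\geq 0$, and $L_s=L_0+|s|N_-$ for $s\leq 0$. The sets
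\[ I_\pm=\{s\in\R:\phi_{L_s}(\pm e_1)>0\} \]
are open. By (\ref{eq:mu}) and (\ref{eq:width}),
\[ \phi_{L_s}(e_1)+\phi_{L_s}(-e_1)\geq 2^{-n-2}\mu(\tfrac12L_0)\wid(e_1)>0 \]
for rational $s$, hence for all $s$. So $I_+\cup I_-=\R$.

Let $s$ be rational and $a_\pm=\nu_{\pm e_1}(L_s)$. Each non-zero $f\in H^0(X,kL_s)$ satisfies $\nu_{e_1}(f)\leq-\nu_{-e_1}(f)\leq ka_-$. Thus (\ref{eq:Fuj}) applies with $\tau=a_++a_-$, and gives
\[ \phi_{L_s}(e_1)\geq\frac{a_+-na_-}{n+1}. \]
As $s\to+\infty$ we have $a_+\to\infty$ with $a_-$ constant. Hence $I_+\neq\emptyset$, and in the same way $I_-\neq\emptyset$. Since $\R$ is connected, the open set $I_+\cap I_-$ is non-empty. It contains a rational $s$, and this proves existence.

If $L_j\to L$ in $\mathcal{C}_\Q$, then the functions $\phi_{L_j}$ are uniformly Lipschitz and converge to $\phi_L$ on $\Q^n$. So they converge uniformly on the unit sphere of $\R^{n-1}$, which proves openness. Finally, $A(\ord_{D_i})=0$, so $\ord_{D_i}=\nu_w$ for some $w$ by Lemma~\ref{lem:Izumi}. For balanced $L$ we get $a_i=\phi_L(w)+S_L(\nu_w)>0$.
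\end{proof}

\section{Einstein metrics}\label{sec:Einst}

When the cone angles are small, Lemma~\ref{lem:Izumi} reduces K-stability to the monomial valuations.

\begin{prop}\label{prop:Kps}
Let $L=\sum a_iD_i$ be balanced, with all $a_i<1$ and $2nR(L)<1$. Then $(X,D-L)$ is a K-polystable log Fano pair.
\end{prop}
\begin{proof}
Put $\Delta=D-L$. The pair is klt since $0<a_i<1$, and $-(K_X+\Delta)\sim_\Q L$ is ample. Let $\nu=\ord_E$ and $w=(\nu(x_1),\ldots,\nu(x_n))$. Lemma~\ref{lem:Izumi} gives
\[ m_\nu(V_k)\leq m_w(V_k)+2nR(L)\,kh_k\,A(\nu). \]
Since $A_{X,\Delta}(\nu)=A(\nu)+\nu(L)$, formula (\ref{eq:S}) yields
\[ A_{X,\Delta}(\nu)-S_L(\nu)\geq\bigl(1-2nR(L)\bigr)A(\nu)+\phi_L(w). \]
Both terms on the right are non-negative. If both vanish, then $\nu=\nu_w$ and $w\in\R e_n$, so $\nu=\nu_{\pm e_n}$. These are the valuations $f\mapsto\ord_{\lambda=0}f(x,\lambda^{\pm1}u)$ associated to the $\C^*$-action and its inverse. Now apply Theorem~\ref{thm:val}.
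\end{proof}

It remains to choose the weights so that the circle bundle is smooth and its universal cover has the same Betti numbers.

\begin{thm}\label{thm:exist}
For every conic pair $(X,D)$ there are infinitely many pairwise non-isomorphic compact, simply connected, quasi-regular Sasaki-Einstein manifolds $M$ whose leaf space is $X$, with an orbifold structure branched along $D$. They all satisfy $\sum_{k\leq n}b_k(M)t^k=\bb_X$.
\end{thm}
\begin{proof}
Let $\sum a_iD_i$ be balanced, and let $\epsilon>0$ be small. By the prime number theorem, for each large integer $l$ we can choose primes
\[ m_i\in[\,l/a_i,\ (1+\epsilon)l/a_i\,] \]
such that $m_i=m_j$ exactly when $D_i$ and $D_j$ lie in the same $\iota$-orbit. By Definition~\ref{defn:conic}(iii), distinct components which meet have coprime weights. Define $L$ and $\Delta$ by (\ref{eq:L}). Then $lL$ is close to $\sum a_iD_i$. So $L$ is balanced by Proposition~\ref{prop:bal}, and $R(L)=O(1/l)$. For large $l$, Proposition~\ref{prop:Kps} and Theorem~\ref{thm:CS} give a Sasaki-Einstein structure on the link $M'$.

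We claim that $\pi_1^{orb}(X,\Delta)$ is trivial for large $l$. The group $\pi_1(U)$ is a quotient of $\pi_1(T)$, so it equals $H_1(U,\Z)$. Since $X$ is rational, it is simply connected, and $H_1(U,\Z)$ is generated by the meridians $\sigma_i$ of the $D_i$. The orbifold group is the quotient by the relations $m_i\sigma_i=0$.

The involution acts trivially on $H_1(U,\Z)$. Indeed, each class is represented by a loop $c$ in $T\cap\iota(T)$. The loops $c$ and $\iota(c)$ have the same coordinates $x_1,\ldots,x_{n-1}$, so in $H_1(T,\Z)$ they differ by a multiple of an orbit of $S^1\subset\C^*$. This orbit is null-homologous in $U$, because the action has the fixed points $u=v=F=0$.

So the meridian $\sigma_O$ and the prime $m_O$ depend only on the $\iota$-orbit $O$ of a component. Fix a projective embedding of $X$, and let $d_O>0$ be the total degree of the components in $O$. A general linear curve section gives the relation $\sum_Od_O\sigma_O=0$. In the orbifold group the $\sigma_O$ are killed by distinct primes, so $d_O\sigma_O=0$ for each $O$. Once $m_O>d_O$ this forces $\sigma_O=0$, proving the claim.

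Thus $\pi_1(M')$ is generated by a regular fiber, and it is finite by Myers' theorem. The universal cover $M$ is then a Sasaki-Einstein circle bundle over the same orbifold, and (\ref{eq:Gysin}) gives its Betti numbers. The orders of the isotropy groups of the Reeb action are unbounded as $l\to\infty$, so infinitely many isomorphism classes occur.
\end{proof}

\section{Quadric bundles}\label{sec:quad}

By Theorem~\ref{thm:exist}, we have only to find conic pairs with $\bb_X=1+\sum_{k=2}^nb_kt^k$. The third Betti number will come from a threefold, and the higher ones from bundles of quadrics over its strata.

\subsection{The base}\label{subsec:base}

Let $Z$ be a smooth toric surface with a birational toric morphism to $\PP^1\times\PP^1$, let $H$ be an ample line bundle on $Z$, and let $\gamma\geq 0$ be an integer. The toric threefold $W_0=\PP(\cO\oplus H)\to Z$ has disjoint sections $Z_0=\{s_0=0\}$ and $Z_\infty=\{s_\infty=0\}$, with normal bundles $H^{-1}$ and $H$. Choose torus coordinates such that $x_2,x_3$ come from $Z$, and $x_1$ has order $1$ along $Z_0$ and $-1$ along $Z_\infty$.

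A general curve of bidegree $(2,\gamma+1)$ in $\PP^1\times\PP^1$ has genus $\gamma$, misses the torus fixed points, and is transverse to the boundary. Let $C$ be its preimage in $Z_0\cong Z$. Define $W$ to be the blow-up of $W_0$ along $C$, and $D_W$ to be the strict transform of the toric boundary. We keep the names $Z_0,Z_\infty$ for the strict transforms. Then
\begin{equation}\label{eq:PW}
P_W=1+\rho t^2+2\gamma t^3+\rho t^4+t^6,\qquad\rho=b_2(Z)+2.
\end{equation}

\begin{lem}\label{lem:W}
The divisor $D_W$ has simple normal crossings and supports an ample divisor. The form $\Omega_W=\bigwedge_{i=1}^3dx_i/x_i$ has divisor $-D_W$. The functions $x_2,x_3$ are units off $D_W$, and $D_W$ supports nef divisors $N_\pm$ with $\nu_{\pm e_1}(N_\pm)=1$ and $\nu_{\mp e_1}(N_\pm)=0$.
\end{lem}
\begin{proof}
The curve $C$ lies in one boundary component and is transverse to the others. So $D_W$ has simple normal crossings, $\Omega_W$ has order zero along the exceptional divisor, and the preimage of the boundary of $Z$ lies in $D_W$. The divisor $Z_0+Z_\infty$ is positive on each component of each fiber of $W\to Z$, so it is relatively ample. Let $N$ be the pull-back of a sufficiently ample toric divisor of $Z$. Then $Z_0+Z_\infty+N$ is ample. The divisor $N_+=Z_0+N$ is nef on $Z_0\cong Z$, and is non-negative on every curve not contained in $Z_0$. So it is nef, and the same holds for $N_-=Z_\infty+N$. Finally $\nu_{e_1}=\ord_{Z_0}$ and $\nu_{-e_1}=\ord_{Z_\infty}$ on $\C(W)$.
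\end{proof}

The line bundle $\mathcal{L}=\cO(Z_\infty)$ is globally generated and big. The sections of $\mathcal{L}^2$ are
\begin{equation}\label{eq:f}
f=f_0s_\infty^2+f_1s_\infty s_0+f_2s_0^2,\qquad f_i\in H^0(Z,H^i).
\end{equation}
Unless stated otherwise, $f$ is general. By Bertini's theorem its zero set is then smooth and transverse to every stratum of $D_W$. The Laurent polynomial $f/s_\infty^2$ has a three dimensional Newton polytope.

\subsection{Betti numbers}

Let $B$ be a projective manifold with a line bundle $\mathcal{L}$, and let $f\in H^0(B,\mathcal{L}^2)$ have a smooth, possibly empty, zero divisor $B_f$. For $s\geq 1$ consider the $\PP^{s+1}$-bundle over $B$ with fiber coordinates $[p:q:y_1:\cdots:y_s]$, where $y_1$ is a section of $\cO(1)\otimes\mathcal{L}^{-1}$ and the others are sections of $\cO(1)$. In it we have the hypersurface
\[ Q_s(B)=\{pq=fy_1^2+y_2^2+\cdots+y_s^2\}. \]
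At a singular point we would have $p=q=y_2=\cdots=y_s=0$, hence $y_1\neq 0$ and $f=df=0$. So $Q_s(B)$ is smooth. Let $\tilde{B}$ be the double cover of $B$ defined by $\sqrt f$.

\begin{lem}\label{lem:quad}
We have
\[ P_{Q_s(B)}=[s]P_B+\begin{cases}t^{s+1}P_{B_f}&\text{for $s$ odd},\\ t^s(P_{\tilde{B}}-P_B)&\text{for $s$ even}.\end{cases} \]
\end{lem}
\begin{proof}
The locus $p\neq 0$ is a vector bundle of rank $s$ over $B$. The locus $p=0$ is the disjoint union of a copy of $B$ and a line bundle over $Q'=\{fy_1^2+y_2^2+\cdots+y_s^2=0\}$. Additivity of the virtual Poincar\'e polynomial gives $P_{Q_s(B)}=(1+t^{2s})P_B+t^2P_{Q'}$. Now $Q'$ is $B_f$ for $s=1$, is $\tilde{B}$ for $s=2$, and is isomorphic to $Q_{s-2}(B)$ for $s\geq 3$. The formula follows by induction.
\end{proof}

\section{Examples with given Betti numbers}\label{sec:ex}

We now prove Theorem~\ref{thm:main}. Throughout, $\gamma=b_3/2$.

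\subsection{Dimension eleven and higher}

Let $n\geq 5$ and $r=n-4$. After $n-5$ toric blow-ups, $\PP^1\times\PP^1$ has $n-1$ fixed points. Blow up $n-2$ of them to get $Z$, with disjoint exceptional curves $\Gamma_3,\ldots,\Gamma_n$. Then $b_2(Z)=2n-5$, so $\rho=2n-3$. Let $d_4,\ldots,d_n$ be positive integers, to be chosen later, and put $d_3=1$. Subtracting $\sum d_k\Gamma_k$ from the pull-back of a sufficiently ample divisor, we get an ample $H$ with
\[ H\cdot\Gamma_k=d_k. \]
Form $W$, $\mathcal{L}$ and $f$ as in section~\ref{subsec:base}. Note that $C$ is disjoint from the fibers over the $\Gamma_k$.

Let $\pi:X_0\to W$ be the $\PP^{n-3}$-bundle with coordinates $[p:q:y_1:\cdots:y_r]$ as above. Put $\theta=pq-fy_1^2-y_2^2-\cdots-y_r^2$ and
\[ D_0=\pi^*D_W+\{y_1=0\}+\cdots+\{y_r=0\}+\{\theta=0\}. \]

\begin{prop}
$(X_0,D_0)$ is a conic pair, every component of $D_0$ is $\iota$-invariant, and there is a point stratum not fixed by $\iota$. Furthermore $\bb_{X_0}=P_W$ in $\Z[t]/(t^{n+1})$.
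\end{prop}
\begin{proof}
The divisor $\pi^*D_W+\sum\{y_i=0\}$ has simple normal crossings. On each of its strata $\theta$ cuts out a smooth divisor, by the argument given for $Q_s(B)$ and the transversality of $f$. So $D_0$ has simple normal crossings. Set
\[ u=\frac{p}{s_\infty y_1},\quad v=\frac{q}{s_\infty y_1},\quad x_{i+2}=\frac{y_i}{s_\infty y_1}\ \ (2\leq i\leq r),\quad x_{n-1}=\frac{\theta}{(s_\infty y_1)^2}. \]
These functions, with $x_1,x_2,x_3$, identify the part of $X_0\setminus D_0$ over the torus of $W_0$ with $U_F$, where
\[ F=f/s_\infty^2+\sum_{i=4}^{n-2}x_i^2+x_{n-1}. \]
The Newton polytope of $F$ has dimension $n-1$. We have
\[ \Omega=\pm\,\Omega_W\wedge\frac{dx_4\wedge\cdots\wedge dx_{n-2}\wedge du\wedge dv}{x_4\cdots x_{n-1}}. \]
As a relative form, the second factor is the Euler form of the fiber divided by $y_1\cdots y_r\theta$, up to sign. This expression is unchanged when $y_1$ is rescaled, so it is defined over all of $W$. With Lemma~\ref{lem:W} this gives $\Div\Omega=-D_0$.

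The action $(p,q)\mapsto(\lambda p,\lambda^{-1}q)$ and the exchange of $p$ and $q$ preserve each component of $D_0$. The divisor $\{\theta=0\}$ is relatively ample, so $D_0$ supports an ample divisor. The functions $x_2,\ldots,x_{n-1}$ are units off $D_0$, and $\pi^*N_\pm$ satisfy Definition~\ref{defn:conic}(v). Over a point stratum of $W$, the equations $y_1=\cdots=y_r=pq=0$ define two point strata exchanged by $\iota$. Finally $\bb_{X_0}=(1-t^{2n-4})P_W$, and $2n-4>n$.
\end{proof}

Let $\Gamma_k^\infty\subset Z_\infty$ be the copy of $\Gamma_k$, and let $\Sigma\subset W$ be the ruled surface over $\Gamma_n$. Define $\iota$-invariant strata of $X_0$ by
\[ Y_k=Q_{k-3}(\Gamma_k^\infty)\quad(4\leq k\leq n-1),\qquad Y_n=Q_{n-4}(\Sigma). \]
Here $Q_s$ is embedded by the equations $\theta=0$ and $y_i=0$ for $i>s$. They are pairwise disjoint, and $\dim Y_k=k-2$.

On $\Gamma_k^\infty$ the section $f$ has $2d_k$ simple zeros, so the double cover has genus $d_k-1$. By (\ref{eq:f}), the curve $\Sigma_f$ is a double cover of $\Gamma_n$ branched at the $2d_n$ zeros of $f_1^2-4f_0f_2$, so it has genus $d_n-1$. The surface $\tilde\Sigma$ is a conic bundle over $\Gamma_n$ with one singular fiber at each of these zeros, so $P_{\tilde\Sigma}-P_\Sigma=2d_nt^2$. Lemma~\ref{lem:quad} now gives
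\[ P_{Y_k}=G_k+(2d_k-2)t^{k-2}, \]
where
\[ G_k=\begin{cases}
[1][k-3]&k<n,\ k\text{ odd},\\
{[1][k-3]}+2t^{k-2}&k<n,\ k\text{ even},\\
{[1]^2[n-4]}+t^{n-3}+t^{n-1}&k=n\text{ odd},\\
{[1]^2[n-4]}+2t^{n-2}&k=n\text{ even}.
\end{cases} \]
Each $G_k$ involves only even powers of $t$. Let $X_1$ be the blow-up of $X_0$ along $Y_4,\ldots,Y_n$. By (\ref{eq:blow}) and (\ref{eq:PW}),
\begin{equation}\label{eq:X1}
\bb_{X_1}=1+\sum_{1\leq j\leq n/2}c_jt^{2j}+2\gamma t^3+\sum_{k=4}^n(2d_k-2)t^k,
\end{equation}
where the integers $c_j$ depend only on $n$. Discarding the negative terms in (\ref{eq:blow}), we get
\[ c_j\leq(2n-3)+2(n-4)+5+2=4n-4. \]

It remains to adjust parities in even degrees. Let $\Lambda_1\cong\PP^1\times\PP^1$ be the stratum $y_1=\cdots=y_r=0$ over $\Gamma_3^\infty$. There are $2(n-3)$ point strata of $W$ in $Z_0$ over $\Gamma_3,\ldots,\Gamma_{n-1}$. Choose distinct ones $o_j$ for $2\leq j\leq n/2$, and let $\Lambda_j\cong\PP^{j-1}$ be the stratum $\{y_i=0\text{ for }i>j-2\}$ in the fiber over $o_j$. The $\Lambda_j$ are $\iota$-invariant, and are disjoint from each other and from the $Y_k$. By (\ref{eq:blow}), blowing up $\Lambda_j$ adds $\delta_j$ to (\ref{eq:X1}), where
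\[ \delta_1=t^2+2t^4+t^6,\qquad\delta_j=t^2+t^4+\cdots+t^{2j}\quad(2\leq j\leq n/2). \]
Modulo $2$ and $t^{n+1}$, these span all the monomials $t^{2j}$ with $1\leq j\leq n/2$. Indeed $\delta_j-\delta_{j-1}=t^{2j}$ for $j\geq 3$, after which $\delta_1$ gives $t^2$ and $\delta_2$ gives $t^4$.

So by blowing up a suitable set of the $\Lambda_j$, chosen independently of the $d_k$, we replace the $c_j$ in (\ref{eq:X1}) by integers $c_j'$ with
\[ c_j'\equiv b_{2j}\pmod 2,\qquad c_j'\leq 4n-4+\frac n2+1<5n\leq b_{2j}. \]
Now define $d_k\geq 1$ by $2d_k-2=b_k$ for odd $k\geq 5$, and $2d_{2j}-2=b_{2j}-c_j'$ for $j\geq 2$. Finally add $(b_2-c_1')t^2$ by Lemma~\ref{lem:blow}. The result is a conic pair $X$ with $\bb_X=1+\sum b_kt^k$, and Theorem~\ref{thm:exist} proves Theorem~\ref{thm:main} for $n\geq 5$.

\subsection{Dimensions seven and nine}

Here we use the conic bundles $\pi:X=Q_1(B)\to B$ themselves. The base $(B,D_B)$ will be a smooth projective toric surface, or $W$, or a blow-up of $W$ along strata. Suppose that $B_f$ is smooth, that $B_f\cup D_B$ has simple normal crossings, and that the Laurent polynomial $F$ representing $f$ on the torus has a full dimensional Newton polytope. Put
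\[ D=\pi^*D_B+\{y_1=0\}. \]
The divisor $\{y_1=0\}$ consists of two disjoint sections exchanged by $\iota$, and it is relatively ample. Near a node of a fiber, $X$ has the equation $uv=f$ with $f$ a local coordinate on $B$. So $D$ is reduced with simple normal crossings. Over the torus, $X\setminus D$ is $U_F$. The form $du/u$ generates $\omega_{X/B}(\{y_1=0\})$, so $\Div\Omega=-D$.

With Lemma~\ref{lem:W}, this verifies every condition of Definition~\ref{defn:conic} except possibly (iii). That condition holds if no component of $D_B$ lies in $B_f$. The point strata on the two sections are not fixed by $\iota$. Lemma~\ref{lem:quad} gives
\begin{equation}\label{eq:conic}
\bb_X=(1-t^4)P_B+t^2(1-t^2)P_{B_f}.
\end{equation}

\subsubsection{The case $n=3$}

Take the Hirzebruch surface $B=\PP(\cO\oplus\cO(d))$ with $d=\gamma+1$, and a general $f$ of the form (\ref{eq:f}). Then $B_f$ has genus $\gamma$, and (\ref{eq:conic}) gives $\bb_X=1+3t^2+2\gamma t^3$. Each toric blow-up of $B$, with $f$ pulled back, adds $t^2$. So every $b_2\geq 3$ occurs.

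\subsubsection{The case $n=4$}

Take $Z=\PP^1\times\PP^1$ and $H=\cO(d,1)$ with $d\geq 1$, so that $\rho=4$. For general $f$, the surface $Y=\{f=0\}$ misses $Z_0$. It is a double cover of $Z$ branched along a curve of bidegree $(2d,2)$, hence a conic bundle over $\PP^1$ with $4d$ singular fibers. So $P_Y=1+(4d+2)t^2+t^4$, and $B=W$ gives a conic pair with
\begin{equation}\label{eq:four1}
\bb_X=1+5t^2+2\gamma t^3+(4d+4)t^4.
\end{equation}

A second family is needed for the other parity of $b_2+b_4$. Let $o\in Z_\infty$ be a point stratum, with toric coordinates $(z_1,z_2,s)$ in which $Z_\infty=\{s=0\}$. Take $f$ general among the sections (\ref{eq:f}) for which $f_2$ vanishes to second order at $o$. This linear system has the single base point $o$, with base ideal $(s,z_1^2,z_1z_2,z_2^2)$. Since $f_1(o)\neq 0$, the surface $Y$ is still smooth, and so has the same Betti numbers as before.

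Let $B$ be obtained from $W$ by blowing up $o$, and then the line in which the exceptional plane meets the strict transform of $Z_\infty$. Both centers are strata. Let $\Pi\cong\PP^2$ be the strict transform of the first exceptional divisor, and let $E$ be the second. The base ideal becomes $\cO(-\Pi-2E)$. So the strict transform $Y'$ of $Y$ moves without base points, and is transverse to all strata. Since $Y$ is tangent to $Z_\infty$ at $o$, the surface $Y'$ is the blow-up of $Y$ at $o$ and is disjoint from $\Pi$.

Thus $f$ defines a section of $\mathcal{L}(-E)^2$ on $B$ with $B_f=Y'\sqcup\Pi$. Its Newton polytope is three dimensional, as the monomials $s,s^2,z_1^2,z_2^2$ occur. In $Q_1(B)$ the preimage of $\Pi$ has two components. They are exchanged by $\iota$ and meet in a stratum isomorphic to $\Pi$. Blowing up this stratum separates them, so that (iii) holds. The other conditions persist as in Lemma~\ref{lem:blow}. We have $b_2(B)=6$ and $b_2(Y')=4d+3$. So (\ref{eq:conic}) and (\ref{eq:blow}) give a conic pair with
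\begin{equation}\label{eq:four2}
\bb_X=1+9t^2+2\gamma t^3+(4d+7)t^4.
\end{equation}

In both families, the fibers over the four point strata of $Z_0$ are disjoint $\iota$-invariant strata isomorphic to $\PP^1$. Blowing up one of them adds $t^2+t^4$. Given $b_2,b_4\geq 12$, use (\ref{eq:four1}) if $b_2+b_4$ is odd and (\ref{eq:four2}) if it is even. Choose $d\geq 1$ and blow up at most three of these fibers so that the coefficient of $t^4$ is $b_4$. The coefficient of $t^2$ is then at most $12$ and has the parity of $b_2$, and Lemma~\ref{lem:blow} raises it to $b_2$. Theorem~\ref{thm:exist} now completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
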